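\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\tate}{\widehat{H}}
\newcommand{\sect}[2]{\vspace{0.4in}\begin{center}#1. {\it #2}\end{center}%
\renewcommand{\theequation}{#1.\arabic{equation}}\setcounter{equation}{0}}
\newenvironment{stmt}[1]{\par\vspace{0.2in}{\sc #1.}\ \it}{\par\vspace{0.2in}}
\newenvironment{pf}{\par{\it Proof}.\ }{\hfill$\square$\par\vspace{0.2in}}

\begin{document}
\parindent=0.3in
\parskip=0in
\baselineskip=20pt plus 1pt

\vspace*{0.1in}
\begin{center}
{\large LIE POWERS FOR GROUPS OF WILD REPRESENTATION TYPE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
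\end{center}

\begin{center}
{\sc Abstract}
\end{center}

\noindent
{\small Let $F$ be a field of prime characteristic $p$ and let $G$ be any
finite group of wild representation type over $F$. We prove that the Lie powers
of modules for this one group determine the Lie powers of all modules for all
groups. More generally, given finitely many polynomial functors $\cF$ of degree
$n$, there are an $FG$-module $V$ and an additive functor which sends each
$\cF(V)$ to the module for $\Sym(n)$ that corresponds to $\cF$ under the Schur
functor. We deduce that, for $n>2$, there is a formula for $L^n$ in the Green
ring of $FG$, in terms of symmetric powers, exterior powers, divided powers and
functors of lower degree, if and only if $n$ is not a power of $p$. Thus the
reduction to $p$-power degree obtained by Bryant and Schocker can be taken no
further. Their question whether the functions $\rho^{p^m}$ vanish for large $m$
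has a negative answer for every such $G$: none of these functions vanishes.

}

\sect{1}{Introduction}

\noindent
Let $F$ be a field of prime characteristic $p$. If $G$ is a group and $V$ is a
finite-dimensional $FG$-module, then $G$ acts on the free Lie algebra generated
by $V$. The homogeneous component $L^n(V)$ of degree $n$ is the $n$th Lie power
of $V$, a submodule of the tensor power $T^n(V)$. The basic problem is to find
its indecomposable summands and their multiplicities.

The universal case is that of the natural module for the general linear group.
It is governed by the Lie module $\Lie(n)$ of the symmetric group $\Sym(n)$.
Donkin and Erdmann [{\bf 14}] dealt with degrees prime to $p$, and Erdmann and
Schocker [{\bf 16}] with degrees divisible by $p$ just once. The Decomposition
Theorem of Bryant and Schocker [{\bf 11}] then expressed every Lie power as a
direct sum of Lie powers of $p$-power degree. The remaining modules
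$\Lie(p^m)$ are hard to decompose: see [{\bf 8}] for the computation of
$\Lie(8)$ and $\Lie(9)$, and [{\bf 25}] for the use of their projective summands
in homotopy theory.

For a fixed finite group one might expect a much simpler answer. Groups of order
$p$ were treated by Bryant, Kov\'acs and St\"ohr [{\bf 9}], and groups with a
Sylow $p$-subgroup of order $p$ by Bryant [{\bf 7}]. There are results on free
modules for cyclic and quaternion groups [{\bf 10}], and on particular modules
for the four-group [{\bf 21}, {\bf 22}]. Bryant and Schocker gave the expectation
a precise form in [{\bf 12}, \S5]. They considered the functions
\begin{equation}
\rho^n=\frac{1}{n}\sum_{d\mid n}\Phi^d\circ\psi^{n/d}
\end{equation}
on the rational Green ring of $FG$, where the $\Phi^d$ are the Lie resolvents
and the $\psi^d$ are the Adams operations attached to symmetric powers (see
\S5). An equation $\rho^n=0$ is a formula for $L^n$ in terms of symmetric powers
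and Lie powers of lower degree. They proved that $\rho^n=0$ whenever $n$ is not a
power of $p$, and noted that $\rho^{p^m}=0$ for $m>1$ when $G$ is finite and
$p^2\nmid|G|$. They raised the possibility that, for every finite group,
$\rho^{p^m}=0$ for all large $m$. In that case the symmetric powers and finitely
many Lie powers would determine all the others.

We show that the opposite is true for all finite groups apart from a few
well-known families. We call a finite group $G$ {\it wild\/} if its Sylow
$p$-subgroups are not cyclic and, when $p=2$, not dihedral (four-groups
included), semidihedral or generalised quaternion. This is the condition of
Bondarenko and Drozd [{\bf 5}] for wild representation type. The smallest
examples are $C_p\times C_p$ for odd $p$, and $C_4\times C_2$ and
$C_2\times C_2\times C_2$ for $p=2$.

Our main result, the ``Recovery Theorem'' of \S4, is as follows. Let $G$ be wild,
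and let $f$ be the Schur functor, which takes polynomial functors of degree $n$
to $F\Sym(n)$-modules. For any positive integers $n$ and $d$, there are an
$FG$-module $V$ and an additive functor $\Xi$ from $FG$-modules to
$F\Sym(n)$-modules such that
$$\Xi(\cF(V))\cong f(\cF)$$
for every polynomial functor $\cF$ of degree $n$ with $\dim\cF(F^n)\leq d$. In
particular $\Lie(n)$ can be recovered from $L^n(V)$, and hence so can the $n$th
Lie power of every module for every group. Each multiplicity of an
indecomposable summand of $\Lie(n)$ is the multiplicity of an indecomposable
summand of $L^n(V)$. So the problem of Lie powers in characteristic $3$, for
example, is no easier for $C_3\times C_3$ than for all the general linear groups
together.

In \S5 we deduce the ``Irreducibility Theorem''. If $G$ is wild and $n=p^m>2$,
then no identity in the rational Green ring of $FG$ expresses $L^n$ by means of
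the symmetric, exterior and divided powers of degree $n$ together with tensor
products and composites of functors of lower degree. The reduction in
[{\bf 11}] is therefore the best possible, even when $G$ is fixed. It follows
that $\rho^{p^m}\neq0$ for every $m$, which answers the question from
[{\bf 12}].

The proofs rest on the ``Rigidity Theorem'' of \S3. This provides modules $V$ for
which, after restriction to a small subgroup and passage to cohomology, every
endomorphism of a tensor power looks like a linear combination of place
permutations. The geometric reason is that the projective spectrum of the
cohomology ring of each of the three smallest wild groups contains a double line.
A vector bundle on a double line can store an arbitrary configuration of
subspaces of a vector space. Our modules are kernels of matrices of cohomology
classes, in the manner of Carlson [{\bf 13}]. The idea of realising vector
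bundles by modules is found in Benson and Pevtsova [{\bf 4}], and the wildness of
vector bundles on most curves in Drozd and Greuel [{\bf 15}]. Only an elementary
calculation with two affine charts is needed here. Polynomial functors need not
be exact, and we overcome this by counting dimensions. In \S5 we also use the
relation between partition complexes and buildings that was exploited by Arone
and Dwyer [{\bf 1}].

Two questions are not addressed. We prove nothing about $\rho^{p^m}$ for groups
that are not wild. Also, our module $V$ depends on $n$, so we do not decide
whether $\rho^{p^m}(V)=0$ for all large $m$ when $V$ is fixed in advance.

\sect{2}{Preliminaries}

\noindent
Throughout, $F$ is an arbitrary field of prime characteristic $p$. Modules for
groups are finite-dimensional, and maps are written on the left. We often omit
the symbol $\otimes$ in elements of a tensor power.

By a {\it functor of degree\/} $n$ we mean a homogeneous strict polynomial
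functor of degree $n$ over $F$, in the sense of [{\bf 18}, \S2]. It is equivalent
to give a module for the Schur algebra $S_F(n,n)$ of [{\bf 19}]. Examples are
$T^n$, $L^n$, and the symmetric, exterior and divided powers $S^n$, $\Lambda^n$
and $D^n$. If $\cF$ is such a functor and $V$ is an $FG$-module, then $\cF(V)$ is
an $FG$-module. A decomposition $V=V_1\oplus\cdots\oplus V_l$ into submodules
gives a decomposition
$$\cF(V)=\bigoplus_\nu\cF(V)_\nu$$
into submodules, natural in $\cF$. Here $\nu=(\nu_1,\dots,\nu_l)$ runs over the
multidegrees with sum $n$. We call $\nu$ {\it multilinear\/} if $\nu_i\leq1$ for
all $i$. The decomposition of the vector space $V$ given by a basis yields the
weight spaces of $\cF(V)$.

Place permutations identify $\End(T^n)$ with $F\Sym(n)$. Put
$$f(\cF)=\Hom(T^n,\cF),\qquad f^*(\cF)=\Hom(\cF,T^n).$$
These are right and left $F\Sym(n)$-modules, respectively. Let $x_1,\dots,x_n$ be
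a basis of $F^n$. Evaluation at $x_1\cdots x_n$ identifies $f(\cF)$ with the
multilinear weight space of $\cF(F^n)$, and taking the coefficient of
$x_1\cdots x_n$ identifies $f^*(\cF)$ with the dual of that space (see
[{\bf 18}, \S2] and [{\bf 19}, Chapter 6]). Thus $f$ is the Schur functor, and
$f(L^n)=\Lie(n)$.

\begin{stmt}{Lemma 2.1}
Let\/ $\cF$ be a functor of degree\/ $n$ with\/ $\dim\cF(F^n)\leq d$, and let\/
$V=V_1\oplus\cdots\oplus V_l$ be a decomposition of modules for some group.

{\rm (i)} Every homomorphism of left modules\/ $f^*(\cF)\to F\Sym(n)$ has the
form\/ $\beta\mapsto\beta\alpha$ for a unique\/ $\alpha\in f(\cF)$.

{\rm (ii)} Let\/ $\beta_1,\dots,\beta_r$ be a basis of\/ $f^*(\cF)$. If\/ $\nu$ is
multilinear, then the map\/ $\cF(V)_\nu\to(T^n(V)_\nu)^{\oplus r}$ with
components\/ $\beta_1,\dots,\beta_r$ is a split monomorphism.

{\rm (iii)} For all\/ $\nu$, we have\/
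$\dim\cF(V)_\nu\leq d\prod_i(\dim V_i)^{\nu_i}$. If\/ $\dim V_i\leq p$ for all\/
$i$, then the sum of the\/ $\cF(V)_\nu$ with\/ $\nu$ not multilinear has dimension
at most\/ $pd(\dim V)^{n-1}$.
\end{stmt}

\begin{pf}
By the identifications above, the coefficient of $1$ in $\beta\alpha$ defines a
perfect pairing of $f^*(\cF)$ with $f(\cF)$. A homomorphism into $F\Sym(n)$ is
determined by its coefficient of $1$. This gives (i).

Suppose that $\nu$ is multilinear with support $i_1<\dots<i_n$. Follow the map in
(ii) by the projection onto $(V_{i_1}\otimes\cdots\otimes V_{i_n})^{\oplus r}$. The
composite is a module homomorphism which is bijective on each weight space. This
gives (ii).

Choose a basis of $V$ which is a union of bases of the $V_i$. A weight involves
at most $n$ basis elements, so its weight space has dimension at most $d$. At
most $\prod_i(\dim V_i)^{\nu_i}$ weights have multidegree $\nu$. A weight whose
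multidegree is not multilinear is obtained by choosing $n-1$ basis elements and
then one more from the same summand as the first. This gives (iii).
\end{pf}

For a right $F\Sym(n)$-module $X$ and a vector space $U$, let $\cF_X(U)$ be the
image of the norm map $\sum_{\sigma\in\Sym(n)}\sigma^{-1}\otimes\sigma$ on
$X\otimes T^n(U)$. Then $\cF_X$ is a functor of degree $n$, and it depends
additively on $X$. We call a functor {\it composite\/} if it has the form
$\cG\otimes\cG'$ with $\cG$ and $\cG'$ of positive degree, or the form
$\cG\circ\cG'$ with $\cG$ and $\cG'$ of degree greater than $1$.

\begin{stmt}{Lemma 2.2}
{\rm (i)} We have\/ $f(\cF_X)\cong X$, $\cF_{F\Sym(n)}\cong T^n$ and\/
$\cF_{\Lie(n)}\cong L^n$.

{\rm (ii)} If\/ $\cF$ is composite, then\/ $f(\cF)$ is induced from an intransitive
or imprimitive subgroup of\/ $\Sym(n)$.
\end{stmt}

\begin{pf}
The multilinear weight space of $T^n(F^n)$ is the regular module, and this gives
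the first assertion. The norm map identifies
$F\Sym(n)\otimes_{\Sym(n)}T^n(U)=T^n(U)$ with $\cF_{F\Sym(n)}(U)$. Under this
identification, $\cF_{\Lie(n)}(U)$ is the span of all values of multilinear Lie
monomials at elements of $U$, and this is $L^n(U)$.

Let $\cG$ and $\cG'$ have degrees $a$ and $b$. The multilinear weight space of
$(\cG\otimes\cG')(F^n)$ is a direct sum indexed by the subsets of size $a$ of
$\{1,\dots,n\}$. That of $\cG(\cG'(F^n))$ is a direct sum indexed by the
partitions of this set into $a$ blocks of size $b$, as one sees by decomposing
$\cG'(F^n)$ into weight spaces. In each case $\Sym(n)$ permutes the summands
transitively.
\end{pf}

The next lemma is a form of Schur--Weyl duality in which linear maps are replaced
by subspaces. It is essential that the number of subspaces does not depend on
$N$.

\begin{stmt}{Lemma 2.3}
For each\/ $n\geq1$ there is an integer\/ $k$ with the following property. For
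every\/ $N\geq2n$ there are a vector space\/ $W$ of dimension\/ $(n+1)N$ and
subspaces\/ $U_1,\dots,U_k$, with\/ $\dim U_1=N$, such that any linear
endomorphism of\/ $T^n(W)$ which preserves every\/ $T^n(U_i)$ acts on\/
$T^n(U_1)$ as an element of\/ $F\Sym(n)$.
\end{stmt}

\begin{pf}
Let $U$ have basis $x_1,\dots,x_N$, and let $U'=\langle x_1,\dots,x_n\rangle$. Let
$\Sigma$ be a generating set of ${\rm GL}(N,p)$ which contains $1$ and has at most
five elements. (Two permutation matrices, a transvection and a diagonal matrix
suffice, together with $1$.) Put $W=U\otimes F^{n+1}$, where $F^{n+1}$ has basis
${\bf e}_0,\dots,{\bf e}_n$. For $g\in\Sigma$ and a non-empty subset $J$ of
$I=\{0,\dots,n\}$, define an injective map $\gamma_{g,J}:U\to W$ by
$$\gamma_{g,J}(u)=\sum_{j\in J}g_ju\otimes{\bf e}_j,$$
where $g_0=g$ and $g_j=1$ for $j>0$. We take as our subspaces $U'\otimes{\bf e}_1$
and the images of all the $\gamma_{g,J}$, with $U_1=U\otimes{\bf e}_1$. Repeating
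subspaces if necessary, we may take $k=5\cdot2^{n+1}$.

Suppose that $\theta$ preserves each $T^n(U_i)$. Then
$\theta\gamma_{g,J}^{\otimes n}=\gamma_{g,J}^{\otimes n}\theta_{g,J}$ for unique
endomorphisms $\theta_{g,J}$ of $T^n(U)$. The component of
$\gamma_{g,J}^{\otimes n}$ at ${\bf e}_{j_1}\cdots{\bf e}_{j_n}$ is the invertible
map $g_{j_1}\otimes\cdots\otimes g_{j_n}$ if $\{j_1,\dots,j_n\}\subseteq J$, and is
zero otherwise. As $\{j_1,\dots,j_n\}\neq I$, it follows that
$\sum_J(-1)^{|J|}\gamma_{g,J}^{\otimes n}=0$. Apply $\theta$ to this relation and
take components again. We obtain
$$\sum_{J\supseteq J'}(-1)^{|J|}\theta_{g,J}=0$$
for every non-empty proper subset $J'$ of $I$. By downward induction on $|J'|$,
the map $\theta_{g,J}$ does not depend on $J$. Since $\gamma_{g,\{1\}}$ does not
depend on $g$, all the $\theta_{g,J}$ are equal to a single map $\theta'$. From
$\gamma_{g,\{0\}}=\gamma_{1,\{0\}}\,g$ we see that $\theta'$ commutes with
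$g^{\otimes n}$. Hence it commutes with ${\rm GL}(N,p)$.

Since $\theta'$ preserves $T^n(U')$, we have
$\theta'(x_1\cdots x_n)=q(x_1,\dots,x_n)$ for some non-commutative polynomial $q$
which is homogeneous of degree $n$. Therefore
\begin{equation}
\theta'(y_1\cdots y_n)=q(y_1,\dots,y_n)
\end{equation}
whenever $y_1,\dots,y_n$ are linearly independent ${\mathbb F}_p$-combinations of
the $x_i$. Thus, for each $j$,
$$q(\dots,x_j+x_{n+1},\dots)=q(\dots,x_j,\dots)+q(\dots,x_{n+1},\dots),$$
where the displayed arguments are in position $j$. Comparison of the monomials
that contain neither $x_j$ nor $x_{n+1}$ shows that every monomial of $q$ contains
the $j$th variable. So $q$ is multilinear, and by (2.1) there is an element of
$F\Sym(n)$ which agrees with $\theta'$ on all the products $y_1\cdots y_n$. These
products span $T^n(U)$. Indeed, given $x_{i_1}\cdots x_{i_n}$, we can choose $n$
further basis elements $x'_1,\dots,x'_n$, write
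$x_{i_j}=(x_{i_j}+x'_j)-x'_j$, and expand.
\end{pf}

We now collect what is needed about wild groups. For the standard facts on
cohomology used here and in \S3, see [{\bf 3}].

\begin{stmt}{Lemma 2.4}
Let\/ $G$ be wild. There are a\/ $p$-subgroup\/ $P$ of\/ $G$, a subgroup\/ $C$ of\/
$P$ of order\/ $p$, and\/ $e\in\{1,2\}$, with\/ $e=2$ if\/ $p$ is odd, such that the
commutative graded ring
$$A=\bigoplus_{j\geq0}H^{ej}(P,F)$$
has homogeneous elements\/ $x,y,z,\varepsilon,s,t$ with the following properties.

{\rm (i)} The elements\/ $x,y,z$ have degree\/ $e$, and the ring\/ $A_1=A/z^2A$ is\/
$F[x,y,z]/(z^2)$. Thus the ring\/ $A_0=A/zA$ is\/ $F[x,y]$.

{\rm (ii)} The element\/ $\varepsilon$ lies in\/ $zA$ but not in\/ $z^2A$. It
restricts to zero on every proper subgroup of\/ $P$, and every automorphism of\/
$P$ takes it to a scalar multiple of itself.

{\rm (iii)} The elements\/ $s$ and\/ $t$ are restrictions of classes in\/
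$H^\ell(G,F)$, where\/ $\ell$ is even and\/ $\ell>\deg\varepsilon$. Their images in\/
$A_0$ are coprime.

{\rm (iv)} The restriction of\/ $z$ to\/ $C$ is zero, but that of\/ $s$ is not.
\end{stmt}

\begin{pf}
For odd $p$, a non-cyclic $p$-group contains $C_p\times C_p$. For $p=2$, consider
a $2$-group which contains neither $C_4\times C_2$ nor $C_2\times C_2\times C_2$.
Either it has no four-subgroup, and is cyclic or generalised quaternion, or it
has a self-centralising four-subgroup, and is dihedral or semidihedral. (See
[{\bf 20}, III.8.2, III.14.23 and III.11.9].) Hence $G$ has a subgroup $P$ of one
of the following three kinds.

Suppose that $P=C_p\times C_p$ with $p$ odd. Then
$H^*(P,F)=\Lambda(\eta_1,\eta_2)\otimes F[x,y]$, where the $\eta_i$ have degree $1$
and $x$ and $y$ have degree $2$. Take $e=2$ and $z=\varepsilon=\eta_1\eta_2$. An
automorphism multiplies $\varepsilon$ by a determinant.

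Suppose that $P=C_4\times C_2$. Then
$H^*(P,F)=\Lambda(\eta)\otimes F[y]\otimes F[\xi]$, where $\eta$ and $y$ come from
$C_4$ and have degrees $1$ and $2$, and $\xi$ comes from $C_2$ and has degree $1$.
Take $e=2$, $x=\xi^2$ and $z=\varepsilon=\eta\xi$. An automorphism fixes $\eta$ and
takes $\xi$ to $\xi$ or $\xi+\eta$, so it fixes $\varepsilon$. The class $\eta$
vanishes on the four-subgroup, and any product of two classes of degree $1$
vanishes on a cyclic group of order $4$.

Suppose that $P=C_2\times C_2\times C_2$. Then $H^*(P,F)=F[x,y,z]$. Take $e=1$, and
let $\varepsilon$ be the product of the seven non-zero elements of
$H^1(P,{\mathbb F}_2)$. Modulo $z^2$, this is $z(xy(x+y))^2$.

In each case (i) and (ii) hold, and one of the direct factors $C$ of $P$ has order
$p$ and satisfies $z|_C=0$ and $x|_C\neq0$. By Evens' theorem [{\bf 17}], $A_0$ is
finite over the image of the even-degree cohomology of $G$. This image therefore
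has a homogeneous system of parameters with two members, and suitable powers of
them give $s$ and $t$ as in (iii). Since $A_0/(s,t)$ is finite-dimensional while
$x|_C$ is not nilpotent, $s$ and $t$ do not both vanish on $C$. We interchange
them if necessary.
\end{pf}

\sect{3}{Endomorphisms of tensor powers}

\noindent
In this section $G$ is wild, and we keep the notation of Lemma 2.4. The letters
$s$ and $t$ also denote the classes in $H^\ell(G,F)$. Fix $n$, let $k$ be as in
Lemma 2.3, and put
$$a=k\ell,\qquad b=(k-1)\ell+\deg\varepsilon.$$
Thus $0<b<a$, and neither number depends on $N$. Let $\Omega^j$ be the $j$th
Heller translate of the trivial $FG$-module. A class $\zeta\in H^j(G,M)$ of
positive degree is represented by a homomorphism $\widehat\zeta:\Omega^j\to M$, and
the same holds over $P$.

Let $N\geq2n$, and take $W$ and $U_1,\dots,U_k$ from Lemma 2.3. We let $G$ act
trivially on $W$. For each $i$, choose a linear endomorphism $h_i$ of $W$ with
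kernel $U_i$.

Let $M=F[G/P]$, and let $\tilde\varepsilon\in H^*(G,M)$ correspond to $\varepsilon$
under Shapiro's Lemma. For $i=1,\dots,k$, put
$\zeta_i=\tilde\varepsilon s^{i-1}t^{k-i}\in H^b(G,M)$. Define a homomorphism of
$FG$-modules
$$\Psi:(W\otimes M\otimes\Omega^a)\oplus(W\otimes M\otimes\Omega^a)\oplus
(W\otimes\Omega^b)\longrightarrow W\otimes M$$
by giving it the three components
$$1\otimes1\otimes\widehat{s^k},\qquad 1\otimes1\otimes\widehat{t^k},\qquad
\sum_{i=1}^kh_i\otimes\widehat{\zeta_i}.$$
It is surjective because $s^k\neq0$. We put $V=\ker\Psi$.

The same construction over $P$, with $F$ and $\varepsilon$ in place of $M$ and
$\tilde\varepsilon$, gives a surjective homomorphism of $FP$-modules
$$\Psi_0:W\otimes(\Omega^a\oplus\Omega^a\oplus\Omega^b)\longrightarrow W.$$
Write $\ker\Psi_0$ as the direct sum of a projective module and a module $V_0$ with
no non-zero projective summand.

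\begin{stmt}{Lemma 3.1}
There is a constant\/ $c$, independent of\/ $N$, such that\/ $\dim V\leq cN$ and
the restriction of\/ $V$ to\/ $P$ is isomorphic to\/
$V_0\oplus V_1\oplus\cdots\oplus V_l$, where\/ $\dim V_j\leq c$ for all\/ $j\geq1$.
\end{stmt}

\begin{pf}
The bound on $\dim V$ is clear. As an $FP$-module, $M$ is the direct sum of the
modules $F[P/Q_g]$, where $Q_g=P\cap gPg^{-1}$ and $g$ runs over double coset
representatives. The component of $\tilde\varepsilon|_P$ in $H^*(P,F[P/Q_g])$
corresponds to the restriction to $Q_g$ of the conjugate of $\varepsilon$ by $g$.
By Lemma 2.4(ii), this is zero if $Q_g\neq P$, and is a scalar multiple of
$\varepsilon$ if $Q_g=P$. The scalar is $1$ for $g=1$. Therefore
$M|_P=Fm\oplus M'$, where $m$ is a non-zero fixed vector and
$\tilde\varepsilon|_P=\varepsilon m$.

Let $\Psi':(M'\otimes\Omega^a)\oplus(M'\otimes\Omega^a)\to M'$ be given by $s^k$ and
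$t^k$. Then $\Psi|_P$ and $\Psi_0\oplus(1_W\otimes\Psi')$ are equal in the stable
category. Both maps are surjective, so their kernels are isomorphic up to
projective summands. By the Krull--Schmidt Theorem, $V|_P$ is the direct sum of
$V_0$, copies of $FP$ and summands of $\ker\Psi'$. The last module does not depend
on $N$.
\end{pf}

For an $FP$-module $X$ and $\omega\in\{s,t,st\}$, consider the localised Tate
cohomology
$$\cH_\omega(X)=\Bigl(\bigoplus_{j\in{\mathbb Z}}\tate^{ej}(P,X)\Bigr)[\omega^{-1}].$$
This is a graded module over $\cH_\omega(F)=A[\omega^{-1}]$. Similarly, put
$\cH^C(X)=\bigoplus_{j\in{\mathbb Z}}\tate^{ej}(C,X)$. By Lemma 2.4(iv), $s$ acts
invertibly on $\cH^C(X)$, so there is a natural restriction map
$\cH_s(X)\to\cH^C(X)$. The ring homomorphism $A[s^{-1}]\to\cH^C(F)$ factors through
$A_0[s^{-1}]$. No signs occur in cup products, because $e=2$ when $p$ is odd.

Let $Wu$ and $Wv$ be two copies of $W$, placed in degrees $2a$ and $b$. Put
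$$Y=T^n(Wu\oplus Wv)=Y_0\oplus Y_1\oplus\cdots\oplus Y_n,$$
where $Y_j$ is the sum of the terms with $j$ factors $Wu$. Then $Y_j$ lies in degree
$nb+j(2a-b)$. We identify $Y_0$ with $T^n(W)$. Define an endomorphism $\delta$ of
$A[(st)^{-1}]\otimes(Wu\oplus Wv)$ by
\begin{equation}
\delta(wu)=0,\qquad
\delta(wv)=\sum_{i=1}^k\varepsilon s^{i-1-k}t^{-i}(h_iw)u\qquad(w\in W).
\end{equation}

\begin{stmt}{Lemma 3.2}
There are isomorphisms of graded modules
$$\pi_s:A[s^{-1}]\otimes Y\longrightarrow\cH_s(T^n(V_0)),\qquad
\pi_t:A[t^{-1}]\otimes Y\longrightarrow\cH_t(T^n(V_0)),$$
commuting with\/ $\Sym(n)$, such that\/ $\pi_t=\pi_s\circ(1-\delta)^{\otimes n}$ after
inversion of\/ $st$. Furthermore, $\pi_s$ followed by restriction to\/ $C$ induces
an isomorphism\/ $\cH^C(F)\otimes Y\to\cH^C(T^n(V_0))$.
\end{stmt}

\begin{pf}
Let $X$ be any $FP$-module. Cup product with a canonical class in
$\tate^j(P,\Omega^j)$ gives an isomorphism from $\tate^{*-j}(P,X)$ to
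$\tate^*(P,\Omega^j\otimes X)$, and under this isomorphism $\widehat\zeta$ induces
multiplication by $\zeta$. Let $g_1,g_2,g_3$ be the canonical classes for the three
summands of $\Omega^a\oplus\Omega^a\oplus\Omega^b$, and put
$h=\sum_is^{i-1}t^{k-i}h_i$. Then $\Psi_0\otimes1_X$ induces the map
\begin{equation}
g_1w_1+g_2w_2+g_3w_3\longmapsto s^kw_1+t^kw_2+\varepsilon hw_3,
\end{equation}
where $w_1,w_2,w_3\in W\otimes\tate^*(P,X)$. This becomes surjective in all degrees
when $s$ or $t$ is inverted. By the long exact sequence, $\cH_s(V_0\otimes X)$ and
$\cH_t(V_0\otimes X)$ are the kernels of the corresponding localisations of (3.2).

For $X=F$ these kernels are free modules, with trivialisations
\begin{align*}
\pi_s(wu)=\pi_t(wu)&=(s^kg_2-t^kg_1)w,\\
\pi_s(wv)&=g_3w-s^{-k}g_1\varepsilon hw,\\
\pi_t(wv)&=g_3w-t^{-k}g_2\varepsilon hw.
\end{align*}
Subtraction gives $\pi_t(wv)-\pi_s(wv)=-\pi_s(\delta(wv))$. This proves the first
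assertion for $n=1$. The same formulae describe the kernels for arbitrary $X$, so
the cup product
$$\cH_\omega(V_0)\otimes_{A[\omega^{-1}]}\cH_\omega(X)\longrightarrow
\cH_\omega(V_0\otimes X)$$
is an isomorphism. By induction, $\cH_\omega(T^n(V_0))$ is the $n$th tensor power of
$\cH_\omega(V_0)$, compatibly with place permutations, and we may take the tensor
powers of the trivialisations. Finally, the whole calculation for $s$ is valid
over $C$ and commutes with restriction.
\end{pf}

By the last assertion of the lemma, we may regard $Y_0$ as a subspace of
$\tate^{nb}(C,T^n(V_0))$. Let $Z$ be its subspace $T^n(U_1)$.

\begin{stmt}{Theorem 3.3 (Rigidity Theorem)}
Every\/ $FP$-endomorphism\/ $\theta$ of\/ $T^n(V_0)$ preserves\/ $Z$ and acts on it
as a unique element\/ $\kappa(\theta)$ of\/ $F\Sym(n)$. The map
$$\kappa:\End_{FP}(T^n(V_0))\longrightarrow F\Sym(n)$$
is an algebra homomorphism which fixes the place permutations. If\/
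$\kappa(\theta)\neq0$, then\/ $\theta$ has rank at least\/ $\binom{N}{n}$ on\/ $Z$.
\end{stmt}

\begin{pf}
Put $\theta_s=\pi_s^{-1}\theta\pi_s$ and $\theta_t=\pi_t^{-1}\theta\pi_t$. These are
matrices over $A[s^{-1}]$ and $A[t^{-1}]$ which represent maps of degree $0$. By
Lemma 3.2,
$$\theta_s(1-\delta)^{\otimes n}=(1-\delta)^{\otimes n}\theta_t.$$
From now on we reduce all entries modulo $z^2$. The ring $A_1$ is Cohen--Macaulay
and $s,t$ is a system of parameters, so $A_1$ is a free $F[s,t]$-module. In
particular $A_1[s^{-1}]$ and $A_1[t^{-1}]$ are subrings of $A_1[(st)^{-1}]$. As the
entries of $\delta$ are multiples of $z$, we have
$(1-\delta)^{\otimes n}=1-\Delta$, where $\Delta$ is the sum of the $n$ maps
obtained by applying $\delta$ to one tensor factor. Therefore
\begin{equation}
\theta_s-\theta_t=\theta_s\Delta-\Delta\theta_t.
\end{equation}

Modulo $z$, the right-hand side vanishes. Since $s$ and $t$ are coprime in $A_0$,
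we have $A_0[s^{-1}]\cap A_0[t^{-1}]=A_0$. Thus $\theta_s$ and $\theta_t$ reduce to
the same matrix $\bar\theta$ over $A_0=F[x,y]$. The block of $\bar\theta$ from $Y_j$
to $Y_i$ has entries of degree $(j-i)(2a-b)$. Hence this block is zero for $i>j$,
and for $i=j$ it is a matrix $\theta_j$ over $F$. In particular $\bar\theta$ maps
$Y_0$ to itself by $\theta_0$.

Because $z^2=0$, the right-hand side of (3.3) is
$\bar\theta\Delta-\Delta\bar\theta$. The map $\Delta$ takes each $Y_j$ to $Y_{j+1}$.
By (3.1), its block from $Y_0$ to $Y_1$ is
$\sum_i\varepsilon s^{i-1-k}t^{-i}\Delta_i$, where
$$\Delta_i:Y_0=T^n(W)\longrightarrow Y_1=T^n(W)^{\oplus n}$$
has as its $j$th component the map which applies $h_i$ to the $j$th factor. Taking
the block from $Y_0$ to $Y_1$ in (3.3), we find that all entries of
\begin{equation}
\sum_{i=1}^k\varepsilon s^{i-1-k}t^{-i}(\theta_1\Delta_i-\Delta_i\theta_0)
\end{equation}
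lie in $A_1[s^{-1}]+A_1[t^{-1}]$.

Now $\varepsilon$ is non-zero in $A_1$ and has degree less than $\ell$. So it does
not lie in the ideal $(s,t)$, and it belongs to a homogeneous $F[s,t]$-basis of
$A_1$. With respect to this basis, the coefficient of $\varepsilon$ in an element
of $A_1[s^{-1}]+A_1[t^{-1}]$ contains no monomial in which $s$ and $t$ both have
negative exponent. The monomials $s^{i-1-k}t^{-i}$ in (3.4) are distinct and have
both exponents negative. Hence $\theta_1\Delta_i=\Delta_i\theta_0$ for all $i$.

It follows that $\theta_0$ preserves $\ker\Delta_i=T^n(U_i)$ for all $i$. By Lemma
2.3, it acts on $T^n(U_1)$ as an element of $F\Sym(n)$. On $\cH^C(T^n(V_0))$, the
map $\theta$ is represented by the image of $\bar\theta$, so it acts on $Z$ as
$\theta_0$ does. Finally, the multilinear weight spaces of $Z=T^n(U_1)$ are
$\binom{N}{n}$ copies of the regular module for $\Sym(n)$. This gives the
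uniqueness of $\kappa(\theta)$ and the remaining assertions.
\end{pf}

\sect{4}{The Recovery Theorem}

\noindent
We are now ready for the main result.

\begin{stmt}{Theorem 4.1 (Recovery Theorem)}
Let\/ $F$ be a field of prime characteristic\/ $p$, let\/ $G$ be a wild finite
group, and let\/ $n$ and\/ $d$ be positive integers. There exist an\/ $FG$-module\/
$V$ and an additive functor\/ $\Xi$ from\/ $FG$-modules to\/ $F\Sym(n)$-modules such
that
$$\Xi(\cF(V))\cong f(\cF),$$
naturally in\/ $\cF$, for all functors\/ $\cF$ of degree\/ $n$ with\/
$\dim\cF(F^n)\leq d$.
\end{stmt}

\begin{pf}
We use the construction of \S3. Let $c$ be as in Lemma 3.1, increased if necessary
so that $c\geq p$. Choose $N\geq2n$ so large that
\begin{equation}
\binom{N}{n}>cd(cN)^{n-1}.
\end{equation}
Write $T=T^n(V_0)$. For an $FP$-module $X$, put
$$K(X)=\{\phi\in\Hom_{FP}(T,X):\kappa(\chi\phi)=0
\mbox{ for all }\chi\in\Hom_{FP}(X,T)\}$$
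and
$$\Xi(X)=\Hom_{FP}(T,X)/K(X).$$
By Theorem 3.3, this is a right $F\Sym(n)$-module under composition with place
permutations. Clearly $\Xi$ is an additive functor. We apply it to $FG$-modules by
restricting them to $P$.

For brevity, write $\tate(X)$ for $\tate^{nb}(C,X)$. Since $C$ is cyclic,
$\dim\tate(X)\leq\dim X$. We use the following consequence of Theorem 3.3 twice.
\begin{equation}
\mbox{If $\phi(Z)\subseteq\tate(X)$ has dimension less than $\binom{N}{n}$, then
$\phi\in K(X)$.}
\end{equation}
Indeed, every $\chi\phi$ then has rank less than $\binom{N}{n}$ on $Z$.

Step 1. Decompose $V|_P$ as in Lemma 3.1. Then $\cF(V)|_P$ is the direct sum of
$\cF(V_0)$ and the components $\cF(V)_\nu$ whose degree in $V_0$ is less than $n$.
By Lemma 2.1(iii), each of the latter has dimension at most $cd(cN)^{n-1}$. By (4.1)
and (4.2), $\Xi$ vanishes on each of them. Hence $\Xi(\cF(V))=\Xi(\cF(V_0))$.

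Step 2. Evaluation at $V_0$ gives a homomorphism
$$f(\cF)=\Hom(T^n,\cF)\longrightarrow\Xi(\cF(V_0)),$$
which is natural in $\cF$. Let $\alpha$ be a non-zero element of $f(\cF)$. By Lemma
2.1(i), there exists $\beta\in f^*(\cF)$ such that $\beta\alpha\neq0$ in $F\Sym(n)$.
Since $\kappa(\beta\alpha)=\beta\alpha$, the homomorphism is injective.

Step 3. To prove surjectivity, let $\phi\in\Hom_{FP}(T,\cF(V_0))$. The map
$\beta\mapsto\kappa(\beta\phi)$ from $f^*(\cF)$ to $F\Sym(n)$ is a homomorphism of
left modules. By Lemma 2.1(i), we may subtract an element of $f(\cF)$ from $\phi$
and assume that $\kappa(\beta\phi)=0$ for all $\beta\in f^*(\cF)$. We must show that
$\phi\in K(\cF(V_0))$.

Our assumption says that $\phi(Z)$ lies in the common kernel of the maps
$$\beta:\tate(\cF(V_0))\longrightarrow\tate(T)\qquad(\beta\in f^*(\cF)).$$
Decompose $V_0|_C$ into indecomposable modules, each of dimension at most $p$. With
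respect to this decomposition, write $\cF(V_0)|_C=X_1\oplus X_2$, where $X_1$ is the
sum of the multilinear components and $X_2$ is the sum of the others. The maps
$\beta$ preserve multidegrees. By Lemma 2.1(ii), they are jointly injective on
$\tate(X_1)$. Hence their common kernel lies in $\tate(X_2)$, and Lemma 2.1(iii)
gives
$$\dim\phi(Z)\leq\dim X_2\leq pd(cN)^{n-1}<\binom{N}{n}.$$
By (4.2), $\phi\in K(\cF(V_0))$, as required.
\end{pf}

Some hypothesis on $G$ is needed. Suppose that $F$ is infinite and the Sylow
$p$-subgroups of $G$ are cyclic. Then $FG$ has only finitely many modules of each
dimension, up to isomorphism. For $n\geq2p$, however, $F\Sym(n)$ has infinitely many
modules $X$ of some fixed dimension, and the modules $\cF_X(V)$ cannot distinguish
them.

Let $R_{FG}$ denote the Green ring of $FG$. As usual, the same symbol is used for a
module and its class. An additive functor induces a linear map of Green rings, so
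Theorem 4.1 has the following immediate consequence.

\begin{stmt}{Corollary 4.2}
Let\/ $G$ be wild. Let\/ $\cF_1,\dots,\cF_r$ be functors of degree\/ $n$ and let\/
$a_1,\dots,a_r\in{\mathbb Q}$. If\/ $\sum_ia_i\cF_i(V)=0$ in\/
${\mathbb Q}\otimes R_{FG}$ for every\/ $FG$-module\/ $V$, then\/
$\sum_ia_if(\cF_i)=0$ in\/ ${\mathbb Q}\otimes R_{F\Sym(n)}$.
\end{stmt}

The next corollary makes precise the claim that one wild group is as difficult as
all groups.

\begin{stmt}{Corollary 4.3}
Let\/ $G$ be wild and let\/ $n\geq1$. There is an\/ $FG$-module\/ $V$ with the
following properties.

{\rm (i)} For every group\/ $G'$ and every\/ $FG'$-module\/ $U$, there is an additive
functor from\/ $FG$-modules to\/ $FG'$-modules which takes\/ $L^n(V)$ to\/ $L^n(U)$
and\/ $T^n(V)$ to\/ $T^n(U)$.

{\rm (ii)} Let\/ $X_1,\dots,X_r$ represent the isomorphism classes of indecomposable
summands of\/ $\Lie(n)\oplus F\Sym(n)$. There are pairwise non-isomorphic
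indecomposable\/ $FG$-modules\/ $M_1,\dots,M_r$ such that the multiplicities of\/
$M_i$ in\/ $L^n(V)$ and\/ $T^n(V)$ are those of\/ $X_i$ in\/ $\Lie(n)$ and\/
$F\Sym(n)$, respectively.
\end{stmt}

\begin{pf}
Take $d=n^n$ in Theorem 4.1. This covers $L^n$, $T^n$ and their direct summands. By
Lemma 2.2(i), the functor $M\mapsto\cF_{\Xi(M)}(U)$ has the property in (i).

For (ii), note that $\Xi(\cF_{X_i}(V))\cong X_i$ is indecomposable. So, in a
decomposition of $\cF_{X_i}(V)$ into indecomposable modules, there is exactly one
summand $M_i$ on which $\Xi$ does not vanish, and $\Xi(M_i)\cong X_i$. Therefore
$M_i$ occurs once in $\cF_{X_i}(V)$, and does not occur in $\cF_{X_j}(V)$ for
$j\neq i$. The result follows from Lemma 2.2(i) and the additivity of $\cF_X$ in
$X$.
\end{pf}

In particular, the dimensions of the simple modules for $F\Sym(n)$ all occur as
multiplicities of indecomposable summands of $T^n(V)$.

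\sect{5}{The Irreducibility Theorem}

\noindent
In order to apply Corollary 4.2, we need a fact about the Lie module. Here we
convert right modules for $\Sym(n)$ into left modules by means of inversion.

\begin{stmt}{Proposition 5.1}
Let\/ $n=p^m>2$. In\/ ${\mathbb Q}\otimes R_{F\Sym(n)}$, the module\/ $\Lie(n)$ is not
a linear combination of the trivial module, the sign module and modules induced
from intransitive or imprimitive subgroups.
\end{stmt}

\begin{pf}
We may assume that $F$ is algebraically closed, and we may replace $\Lie(n)$ by its
tensor product $M$ with the sign module. Let $\Sym(n)$ act on the set
${\mathbb F}_n$. Let $E$ be the group of translations, let $g$ be multiplication by a
generator $\zeta$ of ${\mathbb F}_n^\times$, and put $K=E\rtimes\langle g\rangle$. The
group $K$ is primitive. By Mackey's formula, a module induced from an intransitive
or imprimitive subgroup of $\Sym(n)$ restricts to a direct sum of modules induced
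from proper subgroups of $K$. We construct invariants which vanish on these.

Let $J$ be the radical of $FE$. The eigenvalues of $g$ on
$J/J^2\cong F\otimes_{{\mathbb F}_p}E$ are the $m$ distinct elements $\zeta^{p^i}$.
Choose $\xi\in J\smallsetminus J^2$ with $g\xi g^{-1}=\zeta\xi$. Then $\xi^p=0$. If $Q$
is a proper subgroup of $E$, the subspace $F\otimes Q$ contains no eigenvector of
$g$. For otherwise, being stable under the Frobenius automorphism of $F$, it would
contain eigenvectors for all the $\zeta^{p^i}$. Thus the image of $\xi$ in $F[E/Q]$ is
not in the square of the radical, and so
\begin{equation}
\mbox{$F[E/Q]$ is free over $F[\xi]$ for all $Q<E$.}
\end{equation}

Let $\cN$ be the subalgebra of $FK$ generated by $\xi$ and $g$. It is a
self-injective algebra, and an $\cN$-module is projective if and only if it is free
over $F[\xi]$. Its indecomposable modules are the uniserial modules $N(\lambda,r)$ of
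dimension $r\leq p$ generated by an eigenvector of $g$ with eigenvalue
$\lambda\in{\mathbb F}_n^\times$. For $r<p$, their Heller translates are given by
\begin{equation}
\Omega N(\lambda,r)\cong N(\lambda\zeta^r,p-r).
\end{equation}
Fix an embedding $\lambda\mapsto\tilde\lambda$ of ${\mathbb F}_n^\times$ in
${\mathbb C}^\times$. For $1\leq r<p$ and an $\cN$-module $X$, let $\tau_r(X)$ be the
sum of the numbers $\tilde\lambda$ over the summands $N(\lambda,r)$ in a decomposition
of $X$.

Suppose that $X$ is induced from a proper subgroup $K'$ of $K$. If $K'E=K$, then
$K'\cap E=1$, so $X$ is projective and $\tau_r(X)=0$. If $K'E\neq K$, then
$X\cong X\otimes\chi$ for a non-trivial linear character $\chi$ of $K/E$. Tensoring
with $\chi$ multiplies $\tau_r$ by a root of unity other than $1$, so again
$\tau_r(X)=0$. On the trivial and sign modules, $\tau_1=\pm1$ and $\tau_r=0$ for
$r>1$. It is therefore enough to show that either $\tau_1(M)\notin{\mathbb Q}$ or
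$\tau_r(M)\neq0$ for some $r>1$.

Let $\Pi$ be the poset of proper non-trivial partitions of the set ${\mathbb F}_n$.
Its reduced cohomology over $F$ is concentrated in degree $n-3$, where it is
isomorphic to $M$. (See [{\bf 2}], and [{\bf 24}] for the result over ${\mathbb Z}$.)
The fixed poset $\Pi^E$ is the poset of proper non-trivial subgroups of $E$. By the
Solomon--Tits Theorem [{\bf 26}], its reduced cohomology is concentrated in degree
$m-2$. Let $St$ be this cohomology group, on which $E$ acts trivially. As $g$ has no
fixed point in $\Pi^E$, the Hopf trace formula shows that the Brauer character of
$St$ at $g$ is $\pm1$. That is, $\tau_1(St)=\pm1$.

Restriction of cochains from $\Pi$ to $\Pi^E$ is surjective. Its kernel is spanned by
the chains that are not fixed by $E$, so by (5.1) it is a bounded complex of
projective $\cN$-modules. The stable category of $\cN$ is the quotient of the bounded
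derived category by such complexes [{\bf 23}, Theorem 2.1]. Hence, up to projective
summands,
$$M\cong\Omega^{-j}St,\qquad\mbox{where }j=(n-3)-(m-2)=n-1-m.$$
We now use (5.2), noting that $\zeta$ has order $n-1$ and that $n-1>m$. If $p=2$, then
$\tau_1(M)=\pm\tilde\zeta^{-j}$, a root of unity whose square is
$\tilde\zeta^{2m}\neq1$. If $p$ is odd and $j$ is even, then
$\tau_1(M)=\pm\tilde\zeta^{-pj/2}$, whose square is $\tilde\zeta^{pm}\neq1$. In both
cases $\tau_1(M)\notin{\mathbb Q}$. If $p$ and $j$ are both odd, then $\tau_{p-1}(M)$ is
a root of unity and $p-1>1$.
\end{pf}

We say that $L^n$ is {\it reducible over\/} $FG$ if there are rational numbers $a_i$
and functors $\cF_i$ of degree $n$, each either composite or equal to one of $S^n$,
$\Lambda^n$ and $D^n$, such that
$$L^n(V)=\sum_ia_i\cF_i(V)$$
in ${\mathbb Q}\otimes R_{FG}$ for every $FG$-module $V$. Note that the factors of a
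composite functor are arbitrary functors of lower degree.

We recall the functions that appear in (1.1), from [{\bf 6}] and [{\bf 12}, \S3]. The
Adams operations $\psi^n$ and the Lie resolvents $\Phi^n$ are ${\mathbb Q}$-linear
endomorphisms of ${\mathbb Q}\otimes R_{FG}$. For each module $V$, they satisfy
$$\sum_{n\geq1}\frac{1}{n}\psi^n(V)\,q^n=\log\sum_{n\geq0}S^n(V)\,q^n,\qquad
\Phi^n(V)=\sum_{d\mid n}\mu(n/d)\,d\,L^d(T^{n/d}(V)),$$
where $q$ is an indeterminate and $\mu$ is the M\"obius function.

\begin{stmt}{Lemma 5.2}
If\/ $n>1$ and\/ $\rho^n=0$ on\/ ${\mathbb Q}\otimes R_{FG}$, then\/ $L^n$ is reducible
over\/ $FG$.
\end{stmt}

\begin{pf}
Let $d$ divide $n$. Then $\psi^{n/d}(V)$ is a linear combination of modules $\cG(V)$,
where $\cG$ is a tensor product of symmetric powers of total degree $n/d$. Since
$\Phi^d$ is linear, $\Phi^d(\psi^{n/d}(V))$ is a linear combination of the values at
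$V$ of the functors $L^r\circ\cG^{\otimes d/r}$ with $r\mid d$. None of the coefficients
depends on $V$. Such a functor is composite if $1<r<n$, and it is composite or equal
to $S^n$ if $r=1$. The value $r=n$ occurs only for $d=n$, and contributes $nL^n(V)$.
Now apply (1.1).
\end{pf}

\begin{stmt}{Theorem 5.3 (Irreducibility Theorem)}
Let\/ $F$ be a field of prime characteristic\/ $p$, let\/ $G$ be a wild finite group,
and let\/ $n>2$. Then\/ $L^n$ is reducible over\/ $FG$ if and only if\/ $n$ is not a
power of\/ $p$.
\end{stmt}

\begin{pf}
If $n$ is not a power of $p$, then $\rho^n=0$ by [{\bf 12}, Theorem 5.1], and Lemma 5.2
applies. Conversely, suppose that $L^n$ is reducible. By Corollary 4.2,
$\Lie(n)=\sum_ia_if(\cF_i)$. The modules $f(S^n)$ and $f(D^n)$ are trivial, and
$f(\Lambda^n)$ is the sign module. By Lemma 2.2(ii), the other $f(\cF_i)$ are induced
from intransitive or imprimitive subgroups. By Proposition 5.1, $n$ is not a power of
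$p$.
\end{pf}

Finally, we answer the question of Bryant and Schocker.

\begin{stmt}{Corollary 5.4}
Let\/ $F$ be a field of prime characteristic\/ $p$ and\/ $G$ a wild finite group. Then\/
$\rho^n\neq0$ on\/ ${\mathbb Q}\otimes R_{FG}$ if and only if\/ $n=p^m$ for some\/
$m\geq0$.
\end{stmt}

\begin{pf}
By [{\bf 12}, Theorem 5.1], we need only consider $n=p^m$. For $n>2$, the result follows
from Lemma 5.2 and Theorem 5.3. For $n=1$, the function $\rho^1$ is the identity. For
$n=p=2$, we have $\rho^2(V)=S^2(V)+L^2(V)-T^2(V)$. Here $f(S^2)\oplus f(L^2)$ is a sum
of two trivial modules, whereas $f(T^2)=F\Sym(2)$ is indecomposable. Hence
$\rho^2\neq0$, by Corollary 4.2.
\end{pf}

\vspace{0.2in}
\begin{center}
{\it References}
\end{center}

\newcounter{refs}
\begin{list}{\bf \arabic{refs}.\hspace{0.1in}}{\parsep=0pt
\itemsep=0pt \usecounter{refs}}

\item {\sc G. Z. Arone} and {\sc W. G. Dwyer}, `Partition complexes, Tits buildings
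and symmetric products', {\it Proc.\ London Math.\ Soc.} (3) 82 (2001) 229--256.
\item {\sc H. Barcelo}, `On the action of the symmetric group on the free Lie algebra
and the partition lattice', {\it J. Combin.\ Theory Ser.\ A\/} 55 (1990) 93--129.
\item {\sc D. J. Benson}, {\it Representations and cohomology}, I, II (Cambridge
University Press, Cambridge, 1991).
\item {\sc D. J. Benson} and {\sc J. Pevtsova}, `A realization theorem for modules of
constant Jordan type and vector bundles', {\it Trans.\ Amer.\ Math.\ Soc.} 364 (2012)
6459--6478.
\item {\sc V. M. Bondarenko} and {\sc Yu. A. Drozd}, `Representation type of finite
groups', {\it J. Soviet Math.} 20 (1982) 2515--2528.
\item {\sc R. M. Bryant}, `Free Lie algebras and Adams operations', {\it J. London
Math.\ Soc.} (2) 68 (2003) 355--370.
\item {\sc R. M. Bryant}, `Modular Lie representations of finite groups', {\it J.
Austral.\ Math.\ Soc.} 77 (2004) 401--423.
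\item {\sc R. M. Bryant, S. Danz, K. Erdmann} and {\sc J. M\"uller}, `Vertices of Lie
modules', {\it J. Pure Appl.\ Algebra\/} 219 (2015) 4816--4839.
\item {\sc R. M. Bryant, L. G. Kov\'acs} and {\sc R. St\"ohr}, `Lie powers of modules
for groups of prime order', {\it Proc.\ London Math.\ Soc.} (3) 84 (2002) 343--374.
\item {\sc R. M. Bryant} and {\sc I. C. Michos}, `Lie powers of free modules for certain
groups of prime power order', {\it J. Austral.\ Math.\ Soc.} 71 (2001) 149--158.
\item {\sc R. M. Bryant} and {\sc M. Schocker}, `The decomposition of Lie powers',
{\it Proc.\ London Math.\ Soc.} (3) 93 (2006) 175--196; arXiv:math/0505325.
\item {\sc R. M. Bryant} and {\sc M. Schocker}, `Factorisation of Lie resolvents',
{\it J. Pure Appl.\ Algebra\/} 208 (2007) 993--1002; arXiv:math/0506104.
\item {\sc J. F. Carlson}, `The variety of an indecomposable module is connected',
{\it Invent.\ Math.} 77 (1984) 291--299.
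\item {\sc S. Donkin} and {\sc K. Erdmann}, `Tilting modules, symmetric functions, and
the module structure of the free Lie algebra', {\it J. Algebra\/} 203 (1998) 69--90.
\item {\sc Yu. A. Drozd} and {\sc G.-M. Greuel}, `Tame and wild projective curves and
classification of vector bundles', {\it J. Algebra\/} 246 (2001) 1--54.
\item {\sc K. Erdmann} and {\sc M. Schocker}, `Modular Lie powers and the Solomon descent
algebra', {\it Math.\ Z.} 253 (2006) 295--313.
\item {\sc L. Evens}, `The cohomology ring of a finite group', {\it Trans.\ Amer.\ Math.\
Soc.} 101 (1961) 224--239.
\item {\sc E. M. Friedlander} and {\sc A. Suslin}, `Cohomology of finite group schemes
over a field', {\it Invent.\ Math.} 127 (1997) 209--270.
\item {\sc J. A. Green}, {\it Polynomial representations of\/ ${\rm GL}_n$}, Lecture Notes
in Mathematics 830 (Springer, Berlin, 1980).
\item {\sc B. Huppert}, {\it Endliche Gruppen\/} I (Springer, Berlin, 1967).
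\item {\sc L. G. Kov\'acs} and {\sc R. St\"ohr}, `On Lie powers of regular modules in
characteristic 2', {\it Rend.\ Sem.\ Mat.\ Univ.\ Padova\/} 112 (2004) 41--69.
\item {\sc A. I. Papistas}, `On the module structure of a group action on a Lie algebra',
{\it J. Austral.\ Math.\ Soc.} 82 (2007) 237--248.
\item {\sc J. Rickard}, `Derived categories and stable equivalence', {\it J. Pure Appl.\
Algebra\/} 61 (1989) 303--317.
\item {\sc A. Robinson}, `Partition complexes, duality and integral tree
representations', {\it Algebr.\ Geom.\ Topol.} 4 (2004) 943--960.
\item {\sc P. Selick} and {\sc J. Wu}, `On natural coalgebra decompositions of tensor
algebras and loop suspensions', {\it Mem.\ Amer.\ Math.\ Soc.} 148 (2000), no.~701.
\item {\sc L. Solomon}, `The Steinberg character of a finite group with $BN$-pair',
{\it Theory of finite groups\/} (Benjamin, New York, 1969) 213--221.

\end{list}

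\end{document}
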